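\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\MP}{\mathrm{MP}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\di}[1]{\,\mathrm{d}#1}

\title{\Large\bfseries A Short Proof of the Integrability Criterion\\ for Freely Infinitely Divisible Distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kitagawa recently showed that, for increasing weights $g$ obeying a growth condition, a freely infinitely divisible law has a finite $g$-moment exactly when its free L{\'e}vy measure has one away from the origin. We give a short proof of this theorem and of its one-sided companion for freely submultiplicative weights. The proof consists of two tail estimates: one comes from compressing a free Poisson variable, the other from Voiculescu's norm inequality. By a separate argument, we show that the criterion is valid for an increasing weight if and only if finiteness of the $g$-moment is preserved by free convolution. In particular, it is valid for all increasing freely submultiplicative weights.
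\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

A classical infinitely divisible law integrates a locally bounded submultiplicative function precisely when its L{\'e}vy measure does so outside a neighborhood of the origin; see \cite{Kruglov1970} and \cite[Theorem~25.3]{Sato2013}. Freely infinitely divisible laws are described by the same L{\'e}vy data \cite{Voiculescu1986,BV1993,BP1999}, and this paper concerns the corresponding criterion for them.

We first fix the notation. A probability measure $\mu$ on $\RR$ is freely infinitely divisible if and only if its Voiculescu transform can be written as
\[
\phi_\mu(z)=\gamma+\int_\RR\frac{1+xz}{z-x}\di{\sigma}(x),\quad z\in\CC^+,
\]
with $\gamma\in\RR$ and a finite positive measure $\sigma$, the free generating measure \cite{BV1993}. The free L{\'e}vy measure of $\mu$ is $\di{\nu}(x)=(1+x^{-2})\di{\sigma}(x)$ on $\RR\setminus\{0\}$. By a \emph{weight} we mean an increasing function $g\colon[0,\infty)\to[1,\infty)$; neither strict monotonicity nor continuity is required. For a positive measure $\lambda$ on $\RR$, put
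\[
M_g(\lambda)=\int_\RR g(|x|)\di{\lambda}(x),\qquad T_\lambda(r)=\lambda(\{|x|>r\}),
\]
and let $\check\lambda$ be its reflection. Let $\PP_g$ be the set of probability measures with $M_g<\infty$. Since $\sigma$ is finite and $\sigma\le\nu\le2\sigma$ on $\{|x|>1\}$, every weight satisfies
\begin{equation}\label{eq:sigma-nu}
M_g(\sigma)<\infty\quad\Longleftrightarrow\quad\int_{|x|>1}g(|x|)\di{\nu}(x)<\infty.
\end{equation}

Integer moments of $\mu$ and $\sigma$ were compared by Benaych-Georges \cite{BG2006}, and logarithmic moments in \cite[Theorem~6.1]{KPZ2026}. Cabanal-Duvillard \cite{CD2005} introduced the freely submultiplicative functions, namely those for which
\[
M_g(\mu_1\boxplus\mu_2)\le K_gM_g(\mu_1)M_g(\mu_2)
\]
holds for some constant $K_g$ and all probability measures $\mu_1,\mu_2$. The general results are the following two theorems of Kitagawa \cite{Kitagawa2026}. Our main purpose is to give a simpler proof of both.

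\begin{theorem}[{\cite{Kitagawa2026}}]\label{thm:fsm}
If the weight $g$ is freely submultiplicative, then every freely infinitely divisible $\mu\in\PP_g$ satisfies the two conditions in \eqref{eq:sigma-nu}.
\end{theorem}

The second theorem concerns weights for which there is a constant $K_\Delta$ with
\begin{equation*}\tag{$\Delta$}\label{eq:Delta}
g(r+D_g(r))\le K_\Delta\, g(r)\quad\text{for all }r\ge0,
\qquad\text{where } D_g(r)=\Bigl(\int_0^r\frac{u}{g(u)}\di{u}\Bigr)^{1/2}.
\end{equation*}
Examples are $\log(e+r)$, $(1+r)^p$ and $e^{cr^\alpha}$, with $p,c>0$ and $0<\alpha\le1$.

\begin{theorem}[{\cite{Kitagawa2026}}]\label{thm:Delta}
If the weight $g$ satisfies \eqref{eq:Delta}, then $\PP_g$ is closed under $\boxplus$, and every freely infinitely divisible $\mu$ satisfies
\begin{equation}\label{eq:criterion}
M_g(\mu)<\infty\quad\Longleftrightarrow\quad M_g(\sigma)<\infty\quad\Longleftrightarrow\quad\int_{|x|>1}g(|x|)\di{\nu}(x)<\infty.
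\end{equation}
\end{theorem}

We derive these theorems from two tail estimates. The first, Proposition~\ref{prop:lower}, is
\[
T_\nu(r)\le8\,T_{\mu\boxplus\check\mu}(r)\qquad\text{whenever }r>0\text{ and }T_\nu(r)\le\tfrac12 .
\]
As in \cite{Kitagawa2026}, we symmetrize and finish with the Marchenko--Pastur density. The obstacle between these steps is cancellation of positive and negative jumps. It is overcome in \cite{Kitagawa2026} by means of the theory of free regular laws, the description of squares of symmetric freely infinitely divisible variables \cite{AHS2013}, and integrals against free Poisson random measures \cite{BNT2005}. We instead compress to the kernel of the large negative jumps, and need none of these results.

The second estimate, Proposition~\ref{prop:upper}, bounds the tail of a free sum by the sum of the tails of its terms, after a shift of order $D_g(r)$. The idea of truncating at every level $r$ to obtain such a shift is Kitagawa's. In \cite{Kitagawa2026} it is carried out twice, for two positive summands and for positive compound free Poisson variables, using a Hardy-type integral inequality, a norm bound for two free projections \cite{Aubrun2021}, and random measures again. We use Voiculescu's norm inequality, whose short proof is included, together with the pointwise bound $x^2\le2D_g(|x|)^2g(|x|)$. This handles any number of summands of either sign, so one calculation gives both closure and the compound Poisson case.

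Free sums were compared with disjoint sums earlier, in work on the Johnson--Schechtman inequalities \cite{SZ2012,JSXZ2016,CR2021}, and Voiculescu's inequality is the main tool of \cite{CR2021}. Those comparisons allow the variable to be multiplied by a constant. This is harmless for doubling weights, but not for a weight such as $e^r$.

The converse of Theorem~\ref{thm:fsm} was stated in \cite[Theorem~V.6]{CD2005}. Kitagawa \cite[Section~3.1]{Kitagawa2026} found a gap in the argument and left the question open. As a supplement, we settle it for all weights in the above sense.

\begin{theorem}\label{thm:closure}
For a weight $g$, the criterion \eqref{eq:criterion} holds for all freely infinitely divisible $\mu$ if and only if $\PP_g$ is closed under $\boxplus$. In particular, it holds when $g$ is freely submultiplicative.
\end{theorem}

\subsection*{Outline}
Section~\ref{sec:prelim} lists the standard facts that we use. Section~\ref{sec:main} contains the two tail estimates and the proofs of Theorems~\ref{thm:fsm} and~\ref{thm:Delta}. Section~\ref{sec:closure}, on which those proofs do not depend, is devoted to Theorem~\ref{thm:closure}.

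\section{Preliminaries}\label{sec:prelim}

We work with operators affiliated with a von Neumann algebra $\MM$ carrying a faithful normal tracial state $\tau$, as in \cite{BV1993}. For selfadjoint $X$, let $\mu_X$ be its law and put $N_X(r)=\mu_X((r,\infty))$.

\subsection{Tails of spectral distributions}

Projections satisfy $\tau(1-e\wedge f)\le\tau(1-e)+\tau(1-f)$. If $f$ is a projection with $fXf\le rf$, then $f\wedge\one_{(r,\infty)}(X)=0$. This gives the min--max principle
\begin{equation}\label{eq:minmax}
fXf\le rf\quad\Longrightarrow\quad N_X(r)\le\tau(1-f).
\end{equation}
It has three familiar consequences (cf.\ \cite[Section~3]{BV1993}). For selfadjoint $X,Y$, a projection $e$, and $r,s\ge0$,
\begin{align}
N_X(r)&\le N_Y(r)\quad\text{if }X\le Y,\label{eq:monotone}\\
N_{X+Y}(r+s)&\le N_X(r)+N_Y(s),\label{eq:weyl}\\
N_{eXe}(r)&\le N_X(r).\label{eq:interlace}
\end{align}
To see them, write $E_X(r)=\one_{(-\infty,r]}(X)$ and let $f$ be $E_Y(r)$, $E_X(r)\wedge E_Y(s)$, and $1-e+e\wedge E_X(r)$, respectively.

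Tail bounds are turned into moment bounds by the layer-cake formula. If $\beta$ is a finite measure and $T_\alpha(r)\le C\,T_\beta(r)$ for all $r\ge r_0$, then every increasing $h\ge0$ satisfies
\begin{equation}\label{eq:layer}
\int_{|x|>r_0}h(|x|)\di{\alpha}(x)\le C\int_{|x|>r_0}h(|x|)\di{\beta}(x).
\end{equation}

\subsection{Free Poisson laws and compressions}

For a finite positive measure $\lambda$ on $\RR$, the compound free Poisson law $\pi_\lambda$ is defined by $\phi_{\pi_\lambda}(z)=\int\frac{xz}{z-x}\di{\lambda}(x)$. Its free L{\'e}vy measure is $\lambda|_{\RR\setminus\{0\}}$, and $\pi_\lambda\boxplus\pi_{\lambda'}=\pi_{\lambda+\lambda'}$. The free Poisson limit theorem, a case of \cite[Theorem~3.4]{BP1999}, says that
\begin{equation}\label{eq:poisson-limit}
\lambda_n^{\boxplus n}\to\pi_\lambda\ \text{ weakly},\qquad\text{where }\lambda_n=\Bigl(1-\frac{\lambda(\RR)}n\Bigr)\delta_0+\frac\lambda n .
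\end{equation}
Splitting the integral in $\phi_\mu$ shows that, for each $r>0$, a freely infinitely divisible law factors as
\begin{equation}\label{eq:split}
\mu=\mu_{(r)}\boxplus\pi_{\nu|_{\{|x|>r\}}}.
\end{equation}
The factor $\mu_{(r)}$ has compact support, because its free generating measure does \cite{BV1992}.

The Marchenko--Pastur law $\MP_t=\pi_{t\delta_1}$ has mass $\max\{1-t,0\}$ at zero and density
\[
\frac{\sqrt{4t-(x-1-t)^2}}{2\pi x}\qquad\text{on }|x-1-t|\le2\sqrt t;
\]
see \cite[Proposition~12.11]{NS2006}. For $t\le1$ we have $x\le4$ on this interval, so
\begin{equation}\label{eq:MP}
\MP_t((1+t,\infty))\ge\frac1{8\pi}\int_0^{2\sqrt t}\sqrt{4t-y^2}\di{y}=\frac t8 .
\end{equation}

Finally, let $X$ be bounded and selfadjoint, and let $e$ be a projection of trace $\alpha>0$ that is free from $X$. The Nica--Speicher compression formula \cite[Lecture~14]{NS2006} states that $\alpha^{-1}eXe$ has law $\mu_X^{\boxplus1/\alpha}$ in $(e\MM e,\alpha^{-1}\tau)$; that is, its free cumulants are those of $X$ divided by $\alpha$. Thus
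\begin{equation}\label{eq:compression}
N_{eXe}(r)=\alpha\,\mu_X^{\boxplus1/\alpha}((r/\alpha,\infty)),\quad r\ge0.
\end{equation}

\section{Tail estimates and integrability}\label{sec:main}

This section proves Theorems~\ref{thm:fsm} and~\ref{thm:Delta}.

\subsection{From the law to the free L{\'e}vy measure}

We start with a convenient model for a compound free Poisson variable with large positive jumps.

\begin{lemma}\label{lem:model}
Let $r>0$, and let $\lambda$ be a measure on $(r,\infty)$ of mass $q\le1$. There are commuting positive operators $J$ and $M$, with laws $\pi_\lambda$ and $\MP_q$, and a projection $e$ of trace $1-q$ such that $J\ge rM$ and $Je=0$.
\end{lemma}

\begin{proof}
Let $X_1,\dots,X_n$ be free with law $\lambda_n$, and let $S$ be their sum. Then $S\ge r\sum_i\one_{(0,\infty)}(X_i)$, and $N_S(0)\le q$ by \eqref{eq:weyl}. Letting $n\to\infty$ and using \eqref{eq:monotone} and \eqref{eq:poisson-limit}, we find that $\pi_\lambda$ stochastically dominates the dilation of $\MP_q$ by $r$, and that $\pi_\lambda((0,\infty))\le q$. Now let $J$ and $M$ be the increasing quantile functions of $\pi_\lambda$ and $\MP_q$ on $(0,1)$, and let $e=\one_{(0,1-q)}$.
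\end{proof}

\begin{proposition}\label{prop:lower}
Let $\mu$ be freely infinitely divisible with free L{\'e}vy measure $\nu$, and let $\rho=\mu\boxplus\check\mu$. If $r>0$ and $T_\nu(r)\le1/2$, then $T_\nu(r)\le8\,T_\rho(r)$.
\end{proposition}

\begin{proof}
Put $q=T_\nu(r)$, and let $\lambda$ be the image of $\nu|_{\{|x|>r\}}$ under $x\mapsto|x|$. By \eqref{eq:split},
\[
\rho=(\mu_{(r)}\boxplus\check\mu_{(r)})\boxplus\pi_\lambda\boxplus\pi_{\check\lambda}.
\]
Take an operator $Y$ with the symmetric law $\mu_{(r)}\boxplus\check\mu_{(r)}$ and two copies $(J_1,M_1,e_1)$, $(J_2,M_2,e_2)$ of the triple in Lemma~\ref{lem:model}, all three free. Set $X=J_1-J_2$. Both $X+Y$ and $X-Y$ have law $\rho$, and their sum is $2X$. Hence \eqref{eq:weyl} and the symmetry of $\rho$ give
\[
N_X(r)\le2\rho((r,\infty))=T_\rho(r).
\]
This is L{\'e}vy's reflection argument, which is applied to convolution powers in \cite[Section~4]{Kitagawa2026}.

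Compression by $e_2$ removes $J_2$, so $e_2Xe_2=e_2J_1e_2\ge r\,e_2M_1e_2$. Put $t=q/(1-q)\le1$, and note that $1/(1-q)=1+t$. By \eqref{eq:interlace}, \eqref{eq:monotone}, \eqref{eq:compression} and \eqref{eq:MP},
\[
N_X(r)\ge N_{e_2M_1e_2}(1)=(1-q)\,\MP_t((1+t,\infty))\ge\frac{(1-q)t}{8}=\frac q8.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fsm}]
Fix $r_0\ge1$ with $T_\nu(r_0)\le1/2$. For an arbitrary weight $g$, Proposition~\ref{prop:lower} and \eqref{eq:layer} yield
\begin{equation}\label{eq:law-to-levy}
\int_{|x|>1}g(|x|)\di{\nu}(x)\le g(r_0)T_\nu(1)+8M_g(\mu\boxplus\check\mu).
\end{equation}
If $g$ is freely submultiplicative and $\mu\in\PP_g$, the right-hand side is finite.
\end{proof}

\subsection{Free sums under condition \texorpdfstring{\textup{($\Delta$)}}{(Delta)}}

The next lemma is Voiculescu's inequality \cite{Voiculescu1998}, written for variables that need not be centered. We reproduce the usual proof; see also \cite[Section~7]{Junge2005}.

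\begin{lemma}\label{lem:voiculescu}
Free bounded selfadjoint operators $A_1,\dots,A_n$ satisfy
\[
\Bigl\|\sum_iA_i\Bigr\|\le\max_i\|A_i\|+2\sum_i|\tau(A_i)|+2\Bigl(\sum_i\tau(A_i^2)\Bigr)^{1/2}.
\]
\end{lemma}

\begin{proof}
The unital $C^*$-algebra generated by the $A_i$ acts faithfully on its $L^2$-space. By freeness, this space is an orthogonal sum $\CC1\oplus H_1\oplus\dots\oplus H_n$, where $H_i$ is the closed span of the alternating products of centered polynomials that begin with a polynomial in $A_i$. Let $p_i$ be the projection onto $H_i$, and put $B_i=A_i-\tau(A_i)$ and $C_i=B_i(1-p_i)$.

A centered polynomial in $A_i$ maps $H_i^\perp$ into $H_i$. Applied to $B_i$ and to $B_i^2-\tau(B_i^2)$, this shows that $C_i=p_iC_i$ and $C_i^*C_i=\tau(B_i^2)(1-p_i)$. In particular, $B_i=p_iB_ip_i+C_i+C_i^*$. Since the $p_i$ are mutually orthogonal,
\[
\Bigl\|\sum_iB_i\Bigr\|\le\max_i\|B_i\|+2\Bigl(\sum_i\tau(B_i^2)\Bigr)^{1/2}.
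\]
It remains to use $\|B_i\|\le\|A_i\|+|\tau(A_i)|$ and $\tau(B_i^2)\le\tau(A_i^2)$.
\end{proof}

\begin{proposition}\label{prop:upper}
Let $g$ be a weight, $L\ge1$ an integer, and $\lambda$ a positive measure on $\RR\setminus\{0\}$ with $M_g(\lambda)\le L$. Let $\xi$ be either $\pi_\lambda$ or a free convolution $\mu_1\boxplus\dots\boxplus\mu_n$ of probability measures whose sum equals $\lambda$ on $\RR\setminus\{0\}$. Then
\begin{equation}\label{eq:upper}
T_\xi\bigl(r+6LD_g(r)\bigr)\le T_\lambda(r),\quad r\ge0.
\end{equation}
If $g$ satisfies \eqref{eq:Delta}, then $M_g(\xi)\le g(0)+K_\Delta^{6L}L$.
\end{proposition}

\begin{proof}
Write $\psi(r)=r+6LD_g(r)$. Suppose first that $\xi$ is the law of $S=\sum_iX_i$, where the $X_i$ are free with laws $\mu_i$. Fix $r\ge0$, and put $f_i=\one_{[-r,r]}(X_i)$, $A_i=X_if_i$ and $A=\sum_iA_i$. For $|x|\le r$, monotonicity of $g$ gives
\[
D_g(r)^2\ge\int_0^{|x|}\frac{u}{g(|x|)}\di{u}=\frac{x^2}{2g(|x|)}.
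\]
Thus $x^2\le2D_g(r)^2g(|x|)$ and, since $g\ge1$, also $|x|\le\sqrt2D_g(r)g(|x|)$. Integrating over $[-r,r]$ against $\lambda$, we obtain
\[
\sum_i\tau(A_i^2)\le2LD_g(r)^2,\qquad\sum_i|\tau(A_i)|\le\sqrt2LD_g(r).
\]
Lemma~\ref{lem:voiculescu} now gives $\|A\|\le r+2\sqrt2(L+\sqrt L)D_g(r)\le\psi(r)$. The projection $f=\bigwedge_if_i$ satisfies $\tau(1-f)\le T_\lambda(r)$ and $Sf=Af$. Hence $fS^2f\le\psi(r)^2f$, and \eqref{eq:minmax} applied to $S^2$ proves \eqref{eq:upper}.

This case includes the measures $\lambda_n^{\boxplus n}$ in \eqref{eq:poisson-limit}, with the same $\lambda$ for all large $n$. As $\{|x|>\psi(r)\}$ is open, \eqref{eq:upper} passes to their weak limit $\pi_\lambda$.

Finally, assume \eqref{eq:Delta}. Since $g$ and $D_g$ are increasing, $6L$ applications of \eqref{eq:Delta} give $g\circ\psi\le K_\Delta^{6L}g$. The map $\psi$ is an increasing homeomorphism of $[0,\infty)$, and \eqref{eq:upper} says that the image of $\xi$ under $x\mapsto\psi^{-1}(|x|)$ has tails at most $T_\lambda$. So \eqref{eq:layer}, with $h=g\circ\psi$ and $r_0=0$, yields
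\[
M_g(\xi)\le g(0)+M_{g\circ\psi}(\lambda)\le g(0)+K_\Delta^{6L}L.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Delta}]
Proposition~\ref{prop:upper} with $n=2$ shows that $\PP_g$ is closed under $\boxplus$. If $\mu\in\PP_g$, then $\mu\boxplus\check\mu\in\PP_g$, and $\int_{|x|>1}g(|x|)\di{\nu}(x)$ is finite by \eqref{eq:law-to-levy}. Conversely, suppose that this integral is finite, and take $r=1$ in \eqref{eq:split}. The first factor lies in $\PP_g$ because it has compact support, and the second does by Proposition~\ref{prop:upper}. Hence $\mu\in\PP_g$. Together with \eqref{eq:sigma-nu}, this proves \eqref{eq:criterion}.
\end{proof}

\begin{remark}
The two-sided tail comparison of \cite{Kitagawa2026} follows as well: there is a constant $B_\mu$ such that
\[
T_\mu(B_\mu r)\le T_\nu(r)\le16\,T_\mu(r/2)\qquad\text{for all large }r.
\]
For the left inequality, apply \eqref{eq:upper} with $g\equiv1$ to $\lambda=\nu|_{\{|x|>1\}}$, and note that the factor $\mu_{(1)}$ shifts tails by a bounded amount. For the right one, combine Proposition~\ref{prop:lower} with $T_\rho(r)\le2T_\mu(r/2)$, which follows from \eqref{eq:weyl}.
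\end{remark}

\section{Integrability and closure under free convolution}\label{sec:closure}

To dispense with \eqref{eq:Delta}, we compare a compound free Poisson law directly with a free convolution of two factors. The comparison rests on the theorem of Rubin and Sellke \cite{RS1986} that every centered law is the law of a sum of two dependent symmetric variables. We need a bounded version.

\begin{lemma}\label{lem:symmetric}
Every centered law carried by an interval of length one is the law of $(Z_1+Z_2)/2$ for some classical symmetric random variables $Z_1,Z_2$ with values in $[-1,1]$.
\end{lemma}

\begin{proof}
A centered law is a mixture of centered laws on at most two points; see, e.g., \cite{Pinelis2009}. The given law is therefore that of $\ell(\one_{\{U<p\}}-p)$, where $(\ell,p)$ is a random point of $[0,1]^2$ and $U$ is independent of it and uniform on $[0,1)$. The variable $U'=U-p+\one_{\{U<p\}}$ equals $U-p$ modulo one, so it too is uniform and independent of $(\ell,p)$. Take $Z_1=\ell(2U'-1)$ and $Z_2=\ell(1-2U)$.
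\end{proof}

\begin{proposition}\label{prop:two-factors}
Every probability measure $\theta$ on $[0,\infty)$ satisfies
\[
T_{\pi_{\theta/16}}(r)\le\tfrac18\,T_{\theta\boxplus\theta}(r),\quad r\ge0.
\]
\end{proposition}

\begin{proof}
Assume first that $\theta$ has compact support, and fix $r$. For a bounded positive operator $B$, define
\[
\Phi(B)=N_{A^{1/2}BA^{1/2}}(r),
\]
where $A$ has law $\theta$ and is free from $B$. This number depends only on the law of $B$. Taking $A$ free from a given pair $(B_1,B_2)$, we see from \eqref{eq:weyl} that
\begin{equation}\label{eq:midpoint}
\Phi\bigl(\tfrac12(B_1+B_2)\bigr)\le\Phi(B_1)+\Phi(B_2).
\end{equation}

We evaluate $\Phi$ in two cases. If $P$ is a projection of trace $1/2$, then $A^{1/2}PA^{1/2}$ and $PAP$ have the same law, and \eqref{eq:compression} gives $\Phi(2P)=\frac12T_{\theta\boxplus\theta}(r)$.

Next, put $q=1/16$ and let $W/q$ have law $\MP_{16}$. Then $W$ has mean one, spectrum $[9/16,25/16]$, and $n$th free cumulant $q^{n-1}$. Write $\omega^c$ for the Kreweras complement of a noncrossing partition $\omega\in NC(n)$. The map $\omega\mapsto\omega^c$ is a bijection, and $|\omega|+|\omega^c|=n+1$. The formula for moments of a product of free variables \cite[Lecture~14]{NS2006} reads
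\[
\tau((WA)^n)=\sum_{\omega\in NC(n)}q^{n-|\omega|}\prod_{V\in\omega^c}\tau(A^{|V|})
=\frac1q\sum_{\omega\in NC(n)}\ \prod_{V\in\omega}q\,\tau(A^{|V|}),\quad n\ge1.
\]
The last sum is the $n$th moment of $\pi_{q\theta}$, whose free cumulants are $q\tau(A^k)$. Hence $\pi_{q\theta}=(1-q)\delta_0+q\mu_{A^{1/2}WA^{1/2}}$, and $\Phi(W)=16\,T_{\pi_{\theta/16}}(r)$.

Now let $Z$ be a classical symmetric variable with $|Z|\le1$. The random matrices
\[
P_\pm=\frac12\begin{pmatrix}1+Z&\pm\sqrt{1-Z^2}\\ \pm\sqrt{1-Z^2}&1-Z\end{pmatrix}
\]
are projections of normalized trace $1/2$. Their sum $\operatorname{diag}(1+Z,1-Z)$ has the law of $1+Z$, so \eqref{eq:midpoint} gives $\Phi(1+Z)\le\Phi(2P_+)+\Phi(2P_-)=T_{\theta\boxplus\theta}(r)$. Applying Lemma~\ref{lem:symmetric} to the law of $W-1$ and using \eqref{eq:midpoint} once more, we conclude that
\[
16\,T_{\pi_{\theta/16}}(r)=\Phi(W)\le\Phi(1+Z_1)+\Phi(1+Z_2)\le2\,T_{\theta\boxplus\theta}(r).
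\]

For general $\theta$, let $\theta_k$ be its image under $x\mapsto\min\{x,k\}$. Then $T_{\theta_k\boxplus\theta_k}\le T_{\theta\boxplus\theta}$ by \eqref{eq:monotone}. Moreover, $\pi_{\theta_k/16}\to\pi_{\theta/16}$ weakly, because the classical compound Poisson laws converge and the Bercovici--Pata bijection is weakly continuous \cite{BNT2002}. The inequality passes to the limit since $\{|x|>r\}$ is open.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:closure}]
Suppose that $\PP_g$ is closed under $\boxplus$. If $\mu\in\PP_g$, the conditions in \eqref{eq:sigma-nu} follow from \eqref{eq:law-to-levy}. For the converse, by \eqref{eq:split}, reflection and closure, it suffices to show that $\pi_\lambda\in\PP_g$ for every measure $\lambda$ on $(1,\infty)$ with $M_g(\lambda)<\infty$. Choose a positive integer $m\ge16\lambda(\RR)$, and complete $16\lambda/m$ to a probability measure $\theta\in\PP_g$ by an atom at zero. Then $\theta\boxplus\theta\in\PP_g$, so $\pi_{\theta/16}\in\PP_g$ by Proposition~\ref{prop:two-factors} and \eqref{eq:layer}. Therefore $\pi_\lambda=\pi_{\theta/16}^{\boxplus m}\in\PP_g$.

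Suppose now that \eqref{eq:criterion} always holds, and let $\mu_1,\mu_2\in\PP_g$. Choose $R>0$ with $T_{\mu_i}(R)\le1/8$ for $i=1,2$, and let $\beta_i$ be the image of $8\mu_i|_{\{|x|>R\}}$ under $x\mapsto|x|$. For $r\ge R$, split $\beta_i$ into its restrictions to $(R,r]$ and $(r,\infty)$, and apply Lemma~\ref{lem:model} to each. With $q=8T_{\mu_i}(r)\le1$, inequalities \eqref{eq:monotone} and \eqref{eq:MP} give
\[
\pi_{\beta_i}((r,\infty))\ge\MP_q((1,\infty))\ge\frac q8=T_{\mu_i}(r).
\]
Since $\pi_{\beta_i}$ is carried by $[0,\infty)$, there are thus classical variables $X_i$ and $J_i$, with laws $\mu_i$ and $\pi_{\beta_i}$, such that $|X_i|\le R+J_i$. Place the pairs $(X_1,J_1)$ and $(X_2,J_2)$ in free position, and put $S=2R+J_1+J_2$. Then $\pm(X_1+X_2)\le S$, so $T_{\mu_1\boxplus\mu_2}\le2T_{\mu_S}$. The law $\mu_S$ is freely infinitely divisible with free L{\'e}vy measure $\beta_1+\beta_2$, and hence lies in $\PP_g$ by \eqref{eq:criterion}. By \eqref{eq:layer}, so does $\mu_1\boxplus\mu_2$.
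\end{proof}

\end{document}
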